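\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Mm}{\mathcal{M}^{-}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title[Sharp regularity for parabolic quenching]{A short proof of sharp regularity for the fully nonlinear parabolic quenching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ara\'ujo, S\'a and Urbano on the regularity of limiting solutions of fully nonlinear parabolic equations with singular absorption. The Ishii--Lions method and the separate estimates in space and in time are replaced by one two-point inequality, which follows from the Krylov--Safonov estimate and two explicit barriers. The inequality requires only uniform parabolicity, and it gives the endpoint growth rate at the free boundary.
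\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A reactant diffusing through a catalyst can be used up in finite time if it is absorbed strongly enough at low concentrations. A standard model takes the absorption rate proportional to $u^{\gamma-1}$, where $u$ is the concentration and $0<\gamma<1$. This rate is unbounded near the free boundary $\partial\{u>0\}$, so the usual interior estimates do not tell us how regular $u$ is there.

We consider the nonvariational form of this quenching problem,
\begin{equation}\label{E0}
\left\{
\begin{array}{cl}
F(x,t,D^2u)-\partial_tu=\gamma u^{\gamma-1} & \text{in } \{u>0\},\\[0.1cm]
\nabla u=0 & \text{on } \{u=0\},
\end{array}
\right.
\end{equation}
with $F$ uniformly elliptic, and write
\[
\alpha:=\frac{\gamma}{2-\gamma},\qquad p:=1+\alpha=\frac{2}{2-\gamma}\in(1,2).
\]
Ara\'ujo, S\'a and Urbano \cite[Theorem 5]{ASU} proved that limits of positive solutions of a penalised equation solve \eqref{E0}, grow at most like $\rho^{1+\beta}$ at distance $\rho$ from a free boundary point for every $\beta<\alpha$, and are locally of class $C^{1+\beta,\frac{1+\beta}{2}}$ for every $\beta<\min\{\alpha,\alpha_F\}$. Here $\alpha_F$ is the exponent of the gradient regularity theory for $F$-caloric functions. We reprove this result in Theorem \ref{main}, where $\beta=\alpha$ is also allowed in the growth estimate and, if $\alpha<\alpha_F$, in the regularity estimate.

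The proof rests on the local inequality
\begin{equation}\label{key}
u(z)^{1/p}\le A\left(u(z')^{1/p}+d(z,z')\right),
\end{equation}
where $d$ is the parabolic distance and either point may precede the other in time. To prove it, we rescale around a pair of points at which a weighted ratio of the two sides is largest. Extremality bounds $u$ from above near the pair. It also bounds $u$ from below around every nearby point where $u$ is large, so that the absorption is bounded there and the Krylov--Safonov estimate applies. A quadratic barrier, which works because $p<2$, finds such a point in the past of the pair. A second barrier, which works because $p>1$, carries the large values of $u$ forward to the second point of the pair, and this bounds the ratio. No equation for $u^{1/p}$, Jensen--Ishii lemma, compactness argument or iteration is involved. Given \eqref{key}, the regularity follows from one application of the classical estimate for bounded sources.

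The variational elliptic problem goes back to Phillips \cite{P1} and Alt and Phillips \cite{AP}; see \cite{Ma} for a recent short proof of optimal regularity for minimisers. The fully nonlinear elliptic case is treated in \cite{AT}, and the heat operator in \cite{P2,AS}. For \eqref{E0}, the proof in \cite{ASU} obtains H\"older estimates in space for $u^{1/p}$ by the Ishii--Lions method, then estimates in time through a comparison principle with quadratic gradient terms, and then Lipschitz and gradient decay estimates for $u$. The endpoint exponent is due to Kim and Urbano \cite{KU1}, who reached it for $F=F(D^2u)$ by applying the Jensen--Ishii lemma twice. In \cite{KU2} they treat degenerate diffusions by a Bernstein estimate, compactness and iteration. Each of these three proofs starts by establishing a modulus of continuity that is uniform in the penalisation. Our contribution is to dispense with that step.

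Several ingredients are borrowed. The profile $(1-|x|^2)^p$ with a time-dependent amplitude is used to propagate positivity in \cite[Lemma 3.2 and Section 5]{KU2}, and Lemma \ref{barrier} is a version of that barrier with a moving centre. Combining an interior estimate with a barrier is the classical way to bound the growth in elliptic one-phase problems (see \cite{CS}). Rescaling at a weighted maximum is the familiar point selection device, a relative of the doubling lemma of \cite{PQS}. The splitting into two ranges of radii in Section \ref{regsec} and the passage to the limit follow \cite{ASU}.

Section \ref{notation} fixes the setting and states the two classical estimates that we use. Inequality \eqref{key} is proved in Section \ref{twosec}. We deduce the regularity for the penalised equation in Section \ref{regsec}, and for the free boundary problem in Section \ref{limsec}.

\section{Notation, assumptions and classical estimates}\label{notation}

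Let $\Omega\subset\R^n$ be a bounded domain and $\Omega_T:=\Omega\times(-T,0]$. For points $z=(x,t)$ and $z'=(x',t')$, set
\[
d(z,z'):=\max\left\{|x-x'|,\,|t-t'|^{1/2}\right\},\qquad
G_\rho(z):=B_\rho(x)\times(t-\rho^2,t].
\]
The function $d$ is a metric. We omit the centre of a ball or cylinder when it is the origin. For $0<\lambda\le\Lambda$, the Pucci operators $\Mm(M)$ and $\Mp(M)$ are the infimum and the supremum of $\operatorname{tr}(aM)$ over symmetric matrices $a$ with $\lambda I\le a\le\Lambda I$. A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$ and $\gamma$.

The hypotheses on $F$ are those of \cite{ASU}. For all symmetric $M,N$:
\begin{description}
\item[A1] $\Mm(N)\le F(x,t,M+N)-F(x,t,M)\le\Mp(N)$;
\item[A2] $|F(x,t,M)-F(y,t,M)|\le\omega(|x-y|)\|M\|$ for a modulus of continuity $\omega$;
\item[A3] $F(x,t,\tau M)=\tau F(x,t,M)$ for $\tau\ge0$;
\item[A4] $F(x,t,0)=0$.
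\end{description}
Solutions are continuous, and equations and differential inequalities are meant in the viscosity sense \cite{IS,W1}. As usual in that theory, and as required by the stability theorem invoked both in \cite{ASU} and in Section \ref{limsec}, $F$ is understood to be continuous. Recall that a test function need only touch at $(\bar x,\bar t)$ relative to the times $t\le\bar t$. This follows by making the contact strict and perturbing by $\eta/(\bar t-t)$; see \cite{J}.

The penalised equation is
\begin{equation}\label{Ee}\tag{$E_\varepsilon$}
F(x,t,D^2u)-\partial_tu=\mathcal{B}_\varepsilon(u)\,u^{\gamma-1}\quad\text{in }\Omega_T,
\end{equation}
where $\mathcal{B}_\varepsilon:\R\to[0,\gamma]$ is continuous, vanishes near $0$ and equals $\gamma$ on $[2\varepsilon^p,\infty)$. This includes the penalisation of \cite{ASU}. By \textbf{A1} and \textbf{A4}, a positive solution of \eqref{Ee} satisfies
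\begin{equation}\label{P}
\Mp(D^2u)-\partial_tu\ge0
\qquad\text{and}\qquad
\Mm(D^2u)-\partial_tu\le u^{\gamma-1}.
\end{equation}
Since $p(\gamma-1)=p-2$, these inequalities are preserved by the rescaling
\begin{equation}\label{scaling}
u\ \longmapsto\ r^{-p}u(x_0+rx,\,t_0+r^2t).
\end{equation}

We use two classical results, both for equations with a bounded source. The first is the Krylov--Safonov estimate \cite{KS}, in its form for viscosity solutions \cite{W1,IS}.

\begin{proposition}\label{holder}
There are $\sigma\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, with the following property. If $w$ is bounded, $k\geq0$, and
\[
\Mp(D^2w)-\partial_tw\ge-k,\qquad \Mm(D^2w)-\partial_tw\le k\qquad\text{in }G_r(z),
\]
then, for $z'\in G_{r/2}(z)$,
\[
|w(z')-w(z)|\le C\left(\|w\|_{L^\infty(G_r(z))}+r^2k\right)\left(\frac{d(z,z')}{r}\right)^{\sigma}.
\]
\end{proposition}

As in \cite{ASU}, let $\alpha_F\in(0,1]$ be the exponent of the interior $C^{1+\mu,\frac{1+\mu}{2}}$ theory for $F(x,t,D^2h)-\partial_th=0$, the estimates being uniform under parabolic rescaling. The second result is the corresponding estimate with a source \cite{W2,daST}. It is the one applied at the end of the proof of \cite[Theorem 4]{ASU}, and it is the only way in which $\alpha_F$ enters, there or here.

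\begin{proposition}\label{gradient}
Given $0<\beta<\alpha_F$ and a compact set $\mathcal K\subset\Omega_T$, there is a constant $C_\beta$ with the following property. Let $w$ be a bounded solution of $F(x,t,D^2w)-\partial_tw=f$ in $G_r(y,s)\subset\mathcal K$, with $f$ continuous and bounded, and let $N:=\|w\|_\infty+r^2\|f\|_\infty$. Then $\nabla w(y,s)$ exists, $|\nabla w(y,s)|\le C_\beta N/r$, and
\[
\sup_{(x,t)\in G_\rho(y,s)}|w(x,t)-w(y,s)-\nabla w(y,s)\cdot(x-y)|
\le C_\beta N\left(\frac{\rho}{r}\right)^{1+\beta}
\]
for $0<\rho\le r$.
\end{proposition}

\section{A two-point estimate for singular Pucci inequalities}\label{twosec}

This section uses only \eqref{P} and Proposition \ref{holder}.

\subsection{Propagation of positivity}
We first show that a supersolution that is very large on a small ball cannot be small at a nearby point some time later.

\begin{lemma}\label{barrier}
Given $\theta,R>0$, there is $K=K(n,\lambda,\Lambda,\gamma,\theta,R)$ with the following property. Let $|x_2-x_1|\le2R$ and $1\le t_2-t_1\le3$, let $\xi$ be the affine map with $\xi(t_1)=x_1$ and $\xi(t_2)=x_2$, and set
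\[
S:=\{(x,t):|x-\xi(t)|\le\theta,\ t_1\le t\le t_2\}.
\]
Suppose that $u$ is positive and satisfies the second inequality of \eqref{P} in a cylinder containing $S$. If $u(\cdot,t_1)>K$ on $\overline{B_\theta(x_1)}$, then $u(x_2,t_2)>1$.
\end{lemma}

\begin{proof}
For constants $a>1$ and $\kappa>0$ to be chosen, define on $S$
\[
\zeta:=\frac{x-\xi(t)}{\theta},\qquad q:=1-|\zeta|^2,\qquad \psi:=a\,e^{\kappa(t_2-t)}q^p.
\]
Where $q>0$, we have
\[
D^2(q^p)=\theta^{-2}q^{p-2}\big(4p(p-1)\,\zeta\otimes\zeta-2pq\,I\big),
\qquad
\partial_tq=\frac{2\zeta\cdot\xi'}{\theta}\le\frac{4R}{\theta}.
\]
Using $|\zeta|^2=1-q$, we obtain
\[
\Mm(D^2\psi)-\partial_t\psi\ge a\,e^{\kappa(t_2-t)}q^{p-2}\left(2b-Lq+\kappa q^2\right),
\]
where
\[
b:=2\lambda p(p-1)\theta^{-2}>0,\qquad L:=2b+2pn\Lambda\theta^{-2}+4pR\theta^{-1}.
\]
Take $\kappa:=L^2/(4b)$, so that $2b-Lq+\kappa q^2\ge b$, and $a:=1+1/b$. Since $ab>1$ and $\psi\ge q^p$,
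\begin{equation}\label{strict}
\Mm(D^2\psi)-\partial_t\psi>q^{p-2}=(q^p)^{\gamma-1}\ge\psi^{\gamma-1}
\qquad\text{where } q>0.
\end{equation}

Let $K:=ae^{3\kappa}$. Then $u>\psi$ on the bottom of $S$, and also on its lateral boundary, where $\psi=0$. If $u>\psi$ failed somewhere in $S$, then at the first such time $\psi$ would touch $u$ from below at a point with $t>t_1$ and $q>0$. At that point \eqref{P} would give $\Mm(D^2\psi)-\partial_t\psi\le u^{\gamma-1}=\psi^{\gamma-1}$, contrary to \eqref{strict}. Hence $u(x_2,t_2)>\psi(x_2,t_2)=a>1$.
\end{proof}

\subsection{The estimate in space and time}
We can now prove \eqref{key}.

\begin{theorem}\label{twopoint}
Let $u$ be positive and continuous on $\overline{G_{2\rho_0}(y,s)}$ and satisfy \eqref{P} in $G_{2\rho_0}(y,s)$. Then $v:=u^{1/p}$ satisfies
\begin{equation}\label{two}
v(z)\le A\big(v(z')+d(z,z')\big)\qquad\text{for all }z,z'\in G_{\rho_0}(y,s),
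\end{equation}
where $A:=C\big(1+\rho_0^{-1}\|v\|_{L^\infty(G_{2\rho_0}(y,s))}\big)$ and $C\ge1$ is universal.
\end{theorem}

\begin{proof}
By \eqref{scaling}, we may assume that $G_{2\rho_0}(y,s)=G_1$. Since $p<2$, we can fix a universal $R\ge2$ with
\begin{equation}\label{R}
150\,n\Lambda R^{p-2}\le\tfrac12 .
\end{equation}

\smallskip
\noindent\emph{Step 1. The extremal pair.}
Let $\delta(z):=1-d(z,0)$. As $v$ is positive, the function
\[
\Phi(z,z'):=\frac{\delta(z)\,v(z)}{v(z')+d(z,z')}
\]
is continuous on $\overline{G_1}\times\overline{G_1}$ and attains its maximum at some pair $(z_0,z_*)$. Put
\[
r:=v(z_*)+d(z_0,z_*),\qquad m:=\frac{v(z_0)}{r},
\]
so that $\max\Phi=\delta(z_0)m\le m$. Since $\delta\ge1/2$ in $G_{1/2}$, it is enough to prove that $\max\Phi\le C(1+\|v\|_\infty)$. If $\delta(z_0)\le4Rr$, then $\max\Phi\le4R\|v\|_\infty$. We may therefore assume that $\delta(z_0)>4Rr$ and $m\ge1$, and it remains to bound $m$ by a universal constant.

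Every point $z=(x,t)$ with $t\le0$ and $d(z,z_0)\le2Rr$ has $\delta(z)\ge\delta(z_0)/2$, and in particular lies in $G_1$. For such $z$ and every $z'\in\overline{G_1}$, the inequality $\Phi(z,z')\le\delta(z_0)m$ gives
\begin{equation}\label{ext}
v(z)\le2m\big(v(z')+d(z,z')\big).
\end{equation}
Now apply \eqref{scaling} with centre $z_0$ and radius $r$, keeping the notation $u$, $v$ and $z_*=(x_*,t_*)$. This divides both $v$ and $d$ by $r$, so that
\begin{equation}\label{norm}
v(0)=m,\qquad v(z_*)+d(0,z_*)=1.
\end{equation}
The inequalities \eqref{P} hold in a cylinder containing
\[
Q:=\overline{B_{2R}}\times\big[-3,\max\{t_*,0\}\big],
\]
and \eqref{ext} holds for all $z,z'\in Q$. Taking $z'=z_*$ and using \eqref{norm}, we find $v(z)\le2m(1+d(z,0))\le5Rm$ for $z\in Q$. Thus
\begin{equation}\label{upper}
u\le25R^pm^p\quad\text{in }Q.
\end{equation}

\smallskip
\noindent\emph{Step 2. A large value at an earlier time.}
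Let $x_1$ be a maximum point of $u(\cdot,-2)$ in $\overline{B_R}$, and let $z_1:=(x_1,-2)$. The function
\[
h(x,t):=u(z_1)+25R^{p-2}m^p\big(|x|^2+3n\Lambda(t+2)\big)
\]
satisfies $\Mp(D^2h)-\partial_th<0$. By the first inequality of \eqref{P}, the maximum of $u-h$ over $\overline{B_R}\times[-2,0]$ is attained where $t=-2$ or $|x|=R$. There $u\le h$, by the choice of $x_1$ and by \eqref{upper}. Hence $m^p=u(0)\le h(0)$, and \eqref{R} yields
\begin{equation}\label{past}
u(z_1)\ge\tfrac12m^p.
\end{equation}

\smallskip
\noindent\emph{Step 3. Large values on a ball.}
By \eqref{past}, $v(z_1)\ge m/2$. So \eqref{ext}, with $z=z_1$, gives
\[
v(z')\ge\tfrac14-d(z_1,z')\ge\tfrac18\qquad\text{for }z'\in G_{1/8}(z_1)\subset Q.
\]
In this cylinder the singular term is bounded: $u^{\gamma-1}=v^{p-2}\le8\le8m^p$. Proposition \ref{holder} and \eqref{upper} then give
\[
|u(x,-2)-u(z_1)|\le Cm^p|x-x_1|^\sigma\qquad\text{for }|x-x_1|<\tfrac1{16},
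\]
with $C$ universal. By \eqref{past}, there is a universal $\theta\in(0,1/16)$ such that
\begin{equation}\label{ball}
u(\cdot,-2)\ge\tfrac14m^p\quad\text{on }\overline{B_\theta(x_1)}.
\end{equation}

\smallskip
\noindent\emph{Step 4. Conclusion.}
By \eqref{norm}, we have $|x_*|\le1$, $|t_*|\le1$ and $u(z_*)\le1$. We apply Lemma \ref{barrier} with $(x_1,t_1)=z_1$ and $(x_2,t_2)=z_*$; the corresponding set $S$ lies in $Q$, and $K$ is universal. If $m^p>4K$, then \eqref{ball} and the lemma would give $u(z_*)>1$. Therefore $m^p\le4K$.
\end{proof}

\section{Sharp local regularity for the penalised equation}\label{regsec}

Estimate \eqref{two} bounds $u$ from above around a given point. With the two points exchanged, it bounds the absorption term. These are the two quantities that enter Proposition \ref{gradient}.

\begin{theorem}\label{penalised}
Let $u$ be a positive solution of \eqref{Ee}, let $G_{2\rho_0}(y,s)\Subset\Omega_T$ with $\rho_0\le1$, and let $0<\beta\le\alpha$ with $\beta<\alpha_F$. Then
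\begin{equation}\label{grad}
|\nabla u(y,s)|\le C\,u(y,s)^{\gamma/2}
\end{equation}
and, for $0<\rho\le\rho_0$,
\begin{equation}\label{taylor}
\sup_{(x,t)\in G_\rho(y,s)}|u(x,t)-u(y,s)-\nabla u(y,s)\cdot(x-y)|\le C\rho^{1+\beta}.
\end{equation}
Here $C:=10(1+C_\beta)A^4$, with $A$ as in Theorem \ref{twopoint} and $C_\beta$ as in Proposition \ref{gradient} for any compact set containing $G_{\rho_0}(y,s)$.
\end{theorem}

\begin{proof}
Translate $(y,s)$ to the origin, and set $v:=u^{1/p}$ and $r:=v(0)/(2A)$. By the definition of $A$, we have $0<r\le\rho_0$. Applying \eqref{two} first with $z=0$ and then with $z'=0$, we get
\begin{equation}\label{both}
v\ge r\ \text{ in }G_r,
\qquad
v\le A(2Ar+\rho)\le3A^2\rho\ \text{ in }G_\rho\quad(r\le\rho\le\rho_0).
\end{equation}
In $G_r$, therefore, $u\le9A^4r^p$ and the right-hand side of \eqref{Ee} lies between $0$ and $r^{p-2}$. Proposition \ref{gradient} applies in $G_r$ with $N\le10A^4r^p$. It gives
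\[
|\nabla u(0)|\le10C_\beta A^4r^{\alpha},
\]
which implies \eqref{grad} because $r^\alpha\le v(0)^\alpha=u(0)^{\gamma/2}$. For $\rho\le r$, it also bounds the left-hand side of \eqref{taylor} by
\[
10C_\beta A^4r^{\alpha-\beta}\rho^{1+\beta}\le C\rho^{1+\beta}.
\]
For $r\le\rho\le\rho_0$, by \eqref{both} and the positivity of $u$, that left-hand side is at most
\[
\sup_{G_\rho}u+|\nabla u(0)|\,\rho\le9A^4\rho^p+10C_\beta A^4r^\alpha\rho\le C\rho^{1+\beta}.\qedhere
\]
\end{proof}

\section{Passage to the free boundary problem}\label{limsec}

Let $(u_\varepsilon)$ be any uniformly bounded family of positive solutions of \eqref{Ee}, for instance the solutions of the Dirichlet problems considered in \cite[Section 3]{ASU}. Using \eqref{grad} and \eqref{taylor} at the later of two nearby points, we see that the $u_\varepsilon$ are locally Lipschitz for the metric $d$, uniformly in $\varepsilon$. By the Arzel\`a--Ascoli theorem, they converge locally uniformly in $\Omega_T$ along a sequence $\varepsilon\to0$. Any function $u_0$ obtained in this way is called a \emph{limiting solution}.

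\begin{theorem}\label{main}
Every limiting solution $u_0$ is a nonnegative bounded viscosity solution of \eqref{E0}. Moreover, let $G_{2\rho_0}(y,s)\Subset\Omega_T$ with $\rho_0\le1$, and let $0<\beta\le\frac{\gamma}{2-\gamma}$. The following estimates hold for every $\rho>0$ with $G_\rho(y,s)\subset\Omega_T$.
\begin{enumerate}
\item[(i)] If $u_0(y,s)=0$, in particular if $(y,s)$ is a free boundary point, then
\begin{equation}\label{growth}
\sup_{G_\rho(y,s)}u_0\le C\rho^{1+\beta}.
\end{equation}
\item[(ii)] If $\beta<\alpha_F$, then
\begin{equation}\label{final}
\sup_{(x,t)\in G_\rho(y,s)}|u_0(x,t)-u_0(y,s)-\nabla u_0(y,s)\cdot(x-y)|\le C(1+C_\beta)\rho^{1+\beta},
\end{equation}
so that $u_0$ is locally of class $C^{1+\beta,\frac{1+\beta}{2}}$.
\end{enumerate}
Here $C=C(n,\lambda,\Lambda,\gamma,\rho_0,\|u_0\|_\infty)$, and $C_\beta$ is the constant of Proposition \ref{gradient}.
\end{theorem}

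\begin{proof}
Clearly $u_0$ is continuous, nonnegative and bounded. In a neighbourhood of a point where $u_0>0$, the functions $u_\varepsilon$ are bounded below by a positive constant for small $\varepsilon$, and so eventually $\mathcal{B}_\varepsilon(u_\varepsilon)=\gamma$ there. A locally uniform limit of viscosity solutions of a fixed equation is a viscosity solution \cite{IS}. Hence $u_0$ solves the equation of \eqref{E0} in $\{u_0>0\}$.

Since $u_\varepsilon\to u_0$ uniformly in $G_{2\rho_0}(y,s)$, the constants $A$ of Theorem \ref{twopoint} converge to a number $A_0\le C(1+\rho_0^{-1}\|u_0\|_\infty^{1/p})$, and \eqref{two} holds for $u_0^{1/p}$ with constant $A_0$. If $u_0(y,s)=0$, we take $z'=(y,s)$ and obtain
\[
u_0\le A_0^p\rho^p\quad\text{in }G_\rho(y,s),\qquad 0<\rho\le\rho_0.
\]
This gives \eqref{growth} for $\rho\le\rho_0$. As $p>1$, it also gives $\nabla u_0(y,s)=0$, which is the second condition in \eqref{E0}.

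Now let $\beta<\alpha_F$, with no condition on $u_0(y,s)$. By \eqref{grad}, the vectors $\nabla u_\varepsilon(y,s)$ converge along a subsequence to some $e$ with $|e|\le C(1+C_\beta)$. Passing to the limit in \eqref{taylor}, we obtain \eqref{final} for $\rho\le\rho_0$, with $e$ in place of $\nabla u_0(y,s)$. That estimate shows that $u_0(\cdot,s)$ is differentiable at $y$ with gradient $e$.

Finally, for $\rho>\rho_0$, the left-hand sides of \eqref{growth} and \eqref{final} are at most
\[
\|u_0\|_\infty+|\nabla u_0(y,s)|\,\rho\le\rho_0^{-2}\big(\|u_0\|_\infty+|\nabla u_0(y,s)|\big)\rho^{1+\beta},
\]
and the bounds just obtained for $\nabla u_0(y,s)$ complete the proof.
\end{proof}

\begin{remark}
The dependence on $\rho_0$ and $C_\beta$ is not displayed in the statement of \cite[Theorem 5]{ASU}, but it is present there as well. The estimates in that paper are interior estimates, proved in $G_{1/2}$ for solutions in $G_1$, and they rely on Proposition \ref{gradient}. The constant in \eqref{growth} depends on neither $\beta$ nor $\omega$.
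\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} H.W. Alt and D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. 368 (1986), 63--107.

\bibitem{ASU} D.J. Ara\'ujo, G.S. S\'a and J.M. Urbano, \emph{Sharp regularity for a singular fully nonlinear parabolic free boundary problem}, arXiv:2303.14520 (2023).

\bibitem{AT} D.J. Ara\'ujo and E.V. Teixeira, \emph{Geometric approach to nonvariational singular elliptic equations}, Arch. Ration. Mech. Anal. 209 (2013), 1019--1054.

\bibitem{AS} A. Audrito and T. Sanz-Perela, \emph{On the existence of solutions to some singular parabolic free boundary problems}, arXiv:2511.01987 (2025).

\bibitem{CS} L. Caffarelli and S. Salsa, \emph{A geometric approach to free boundary problems}, Graduate Studies in Mathematics 68, Amer. Math. Soc., 2005.

\bibitem{daST} J.V. da Silva and E.V. Teixeira, \emph{Sharp regularity estimates for second order fully nonlinear parabolic equations}, Math. Ann. 369 (2017), 1623--1648.

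\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in: An introduction to the K\"ahler--Ricci flow, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{J} P. Juutinen, \emph{On the definition of viscosity solutions for parabolic equations}, Proc. Amer. Math. Soc. 129 (2001), 2907--2911.

\bibitem{KU1} S. Kim and J.M. Urbano, \emph{On the fully nonlinear quenching problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online.

\bibitem{KU2} S. Kim and J.M. Urbano, \emph{On the fully nonlinear degenerate parabolic quenching problem}, arXiv:2611.27774 (2026).

\bibitem{KS} N.V. Krylov and M.V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{Ma} K. Ma, \emph{A short proof of optimal regularity for minimizers of the Alt--Phillips problem}, arXiv:2607.08685 (2026).

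\bibitem{P1} D. Phillips, \emph{A minimization problem and the regularity of solutions in the presence of a free boundary}, Indiana Univ. Math. J. 32 (1983), 1--17.

\bibitem{P2} D. Phillips, \emph{Existence of solutions of quenching problems}, Appl. Anal. 24 (1987), 253--264.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems}, Duke Math. J. 139 (2007), 555--579.

\bibitem{W1} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

\bibitem{W2} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. 45 (1992), 141--178.

\end{thebibliography}

\end{document}
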